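\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\def\le{\leqslant}
\def\ge{\geqslant}
\begin{document}

\begin{Large}
\centerline{\bf Diophantine exponents for systems of linear forms}
\centerline{\bf in many variables}
\end{Large}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\begin{small}
Let $\alpha$ and $\beta$ be the uniform and the ordinary Diophantine exponent of $n$ real linear forms in $m$ integer variables. Jarn\'{\i}k's problem asks how close $\beta/\alpha$ can be to $1$. For all $m,n\ge2$ and all $\beta$ we express the infimum of $\beta/\alpha-1$ as an explicit product of fractional parts, with an error factor that involves only absolute constants. This is an asymptotic formula when $m\beta\to0$, and also, away from explicit transition zones, when $m/n^2\to\infty$. For $\alpha>m-1$ we prove in addition an algebraic inequality between $\alpha$ and $\beta$. For every $m$ and $n$ it is optimal throughout the range $m-1<\alpha\le\max\bigl(m,\,m^2/(3\log m)^2\bigr)$.
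\end{small}
\vskip 1cm

{\bf 1. Jarn\'{\i}k's problem.}\,\,\,
Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, let $d=m+n$, and let $|\cdot|$ be the sup-norm. Put
$$
\psi_\Theta(t)=\min\{|\Theta{\bf x}-{\bf y}|:\ {\bf x}\in\mathbb Z^m,\ {\bf y}\in\mathbb Z^n,\ 0<|{\bf x}|\le t\}.
$$
The {\it uniform} and the {\it ordinary} exponent of $\Theta$ are
$$
\alpha(\Theta)=\liminf_{t\to\infty}\frac{-\log\psi_\Theta(t)}{\log t},\qquad
\beta(\Theta)=\limsup_{t\to\infty}\frac{-\log\psi_\Theta(t)}{\log t}.
$$
They satisfy $m/n\le\alpha(\Theta)\le\beta(\Theta)$. The problem is to find how much the second inequality can be improved.

We call $\Theta$ {\it nondegenerate} if its rows and the $m$ unit vectors of $\mathbb R^m$ are linearly independent over $\mathbb Z$. This is no real restriction, since a row that takes part in a relation can be deleted without changing the exponents. We write
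$$S_j(x)=1+x+\dots+x^{j-1}.$$
In the next three statements $\alpha=\alpha(\Theta)$ and $\beta=\beta(\Theta)$ are finite.

{\bf Theorem A.} (V. Jarn\'{\i}k \cite{J})\,\,{\it If $m=2$, then $\beta\ge\alpha(\alpha-1)$. If $m\ge3$ and $\alpha>(5m^2)^{m-1}$, then $\beta\ge\alpha(\alpha^{1/(m-1)}-3)$.}

For one form in two variables this is optimal, by a theorem of M. Laurent \cite{L}. For several forms more is true.

{\bf Theorem B.} (N. Moshchevitin \cite{M})\,\,{\it Let $m=2$, $n\ge2$, and let $\Theta$ be nondegenerate with $\alpha>1$. Then $\beta\ge\alpha g$, where $g$ is the largest root of
$$
\alpha g=\max(\alpha-1,1)+\frac{\alpha(\alpha-1)}{g-\alpha+1}.
$$}

For a single row or column the answer was conjectured by W.M. Schmidt and L. Summerer \cite{SS2} and is now known.

{\bf Theorem C.} (A. Marnat, N. Moshchevitin \cite{MM})\,\,{\it Let $\Theta$ be nondegenerate. If $n=1$, then $S_m(\beta/\alpha)\ge\alpha$. If $m=1$, then $S_n(\alpha/\beta)\le1/\alpha$. Both inequalities are optimal.}

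Another proof for $m=1$ is given in \cite{NPR}. For general matrices, J. Schleischitz \cite{S} obtained bounds under hypotheses on the best approximation vectors. Exponents of matrices whose best approximations have bounded ratios are studied in \cite{MMS,La}. Here we make no assumption on best approximations.

\vskip 0.3cm
{\bf 2. The results.}\,\,\,
From now on $m,n\ge2$. For $m/n\le\beta<\infty$ put
$$
\Delta_{m,n}(\beta)=\inf\Bigl\{\frac{\beta}{\alpha(\Theta)}-1:\ \Theta\text{ nondegenerate},\ \beta(\Theta)=\beta\Bigr\}.
$$
Let ${\cal F}$ consist of $m/n$ and of the fractions $p/r\ge m/n$ with $1\le p\le m-1$. For $\beta\notin{\cal F}$ define an integer $\ell\ge0$ and a number $T>0$, $T\ne1$, as follows:
$$
\begin{array}{llll}
{\rm(I)}&\beta<1:&\ell=m-1,&T=n\beta-\ell;\\[3pt]
{\rm(II)}&1<\beta<\frac m{n-1}:&\ell=n-1,&T=\frac m\beta-\ell;\\[3pt]
{\rm(III)}&\beta>1,\ \beta\ge\frac m{n-1}:&\ell=\bigl\lfloor\frac{m-1}\beta\bigr\rfloor,&T=\frac{m-1}\beta-\ell.
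\end{array}
$$
Let $\xi$ be the non-zero real root of $\xi=1-e^{-T\xi}$. Put
$$
L=\max(\beta,1/\beta),\qquad\varphi(x)=2\{x\}(1-\{x\}),
$$
where $\{x\}$ is the fractional part.

{\bf Theorem 1.}\,\,{\it If $\beta\in{\cal F}$, there is a nondegenerate $\Theta$ with $\alpha(\Theta)=\beta(\Theta)=\beta$. For every other $\beta>m/n$,
\begin{equation}\label{main}
\Delta_{m,n}(\beta)=\frac{|\xi|}{L}\,\prod_{i=1}^{\ell}\frac{\varphi(iL)}{L^2}\,\cdot\,
\exp\left(O\left(\frac{\ell+1+|\xi|}{L}\right)\right),
\end{equation}
where the implied constant is absolute.}

For $\alpha>m-1$ we can also give an exact statement. Let $\rho\in[0,1)$ be the root of $\alpha S_n(\rho)=\max(m,\alpha)$. Thus $\rho=0$ when $\alpha\ge m$.

{\bf Theorem 2.}\,\,{\it {\rm(i)} Let $\Theta$ be nondegenerate with exponents $m-1<\alpha\le\beta<\infty$, and put $g=\beta/\alpha$. Then
\begin{equation}\label{exact}
\alpha\le S_{m-1}(g)+g^{m-1}\,\frac{1+\beta-\max(m,\alpha)}{1+\beta-\alpha\rho^{\,n-1}}.
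\end{equation}

{\rm(ii)} Let $\beta>\alpha>m-1$ give equality in (\ref{exact}). Suppose that
\begin{equation}\label{crit}
\alpha\le1+(m-1)g\qquad\text{or}\qquad
\frac{\alpha-1}{S_{m-1}(g)}\le\frac{1+\beta}{g^{j}}\le g\ \text{ for some }j\in\mathbb Z.
\end{equation}
Then some nondegenerate $\Theta$ has $\alpha(\Theta)=\alpha$ and $\beta(\Theta)=\beta$. Condition (\ref{crit}) holds whenever $\alpha\le\max\bigl(m,\,m^2/(3\log m)^2\bigr)$, and for all $\alpha$ if $m=2$.}

{\bf Remark 1.}
In case (I) we have $|\xi|<1$, so (\ref{main}) is an asymptotic formula as $m\beta\to0$, uniformly in $n$. In cases (II) and (III) we have $\ell<n$ and $L\ge m/n$. So for $m/n^2\to\infty$ it is an asymptotic formula, uniformly over all $\beta$ for which $T$ stays away from $0$. For example, if $n\ge3$, $m\to\infty$ and $m/\beta\to5/2$, then
$$
\Delta_{m,n}(\beta)=(2.512\ldots+o(1))\,\varphi(\beta)\varphi(2\beta)\,\beta^{-5}.
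$$

{\bf Remark 2.}
By Theorem 1, the two exponents can have the same finite value only on ${\cal F}$. Outside ${\cal F}$ they can still be exponentially close: the proof gives $\Delta_{m,n}(\beta)\le2^{1-m}\beta^m$ for all $\beta\le1$.

{\bf Remark 3.}
The right side of (\ref{exact}) increases with $\beta$ and is less than $\alpha$ at $\beta=\alpha$. So for each $\alpha>m-1$ exactly one $\beta>\alpha$ gives equality. For $m=2$ the inequality coincides with Theorem B if $n=2$ or $\alpha\ge2$, and it is stronger otherwise.

{\bf Remark 4.}
Apart from ${\cal F}$ and the cases in Theorem 2, we do not find the exact optimal bound. For bounded $L$ and $\xi$, formula (\ref{main}) determines it up to a factor $C^{\ell+1}$.

We use the parametric geometry of numbers of Schmidt and Summerer \cite{SS1} and Roy \cite{R}, in the matrix form of \cite{DFSU}. Both halves of Theorem 1 are proved by induction along the lattice path that follows the line $p=\beta r$ in the rectangle $[0,m]\times[0,n]$. The lower bound uses the idea, taken from \cite{M,MM}, of looking both backward and forward for the nearest change of a rational subspace. The self-similar systems in Lemma 6(ii) are modelled on the regular graphs of \cite{SS2}.

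\vskip 0.3cm
{\bf 3. Templates.}\,\,\,
Fix $a>0$, $b\ge0$, and put $c=a+b$, $\mu(p,r)=ra-pb$. A {\it system of type $(p,r)$} on an interval is a family of functions $f_1\le\dots\le f_{p+r}$ with the following properties, where $F_j=f_1+\dots+f_j$.

{\bf(a)} All difference quotients of each $f_j$ lie in $[-b,a]$.

{\bf(b)} $F_{p+r}$ is linear with slope $\mu(p,r)$.

{\bf(c)} On any interval where $f_j<f_{j+1}$, the function $F_j$ is convex and piecewise linear, with slopes in $ja+c\mathbb Z$.

A system is a {\it template} if it is piecewise linear, with finitely many pieces on bounded intervals. A union of systems, rearranged in increasing order, is again a system, and the types add. The functions
$$X_j(q)=bq+f_j(q),\qquad Y_j(q)=aq-f_j(q)$$
are non-decreasing, and $X_j+Y_j=cq$.

Let $M_1(q)\le\dots\le M_d(q)$ be the successive minima of $\mathbb Z^d$ for the norm $\max(e^{-bq}|{\bf x}|,\,e^{aq}|\Theta{\bf x}-{\bf y}|)$.

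{\bf Theorem D.} (T. Das, L. Fishman, D. Simmons, M. Urba\'nski \cite[Theorem 4.2]{DFSU})\,\,{\it For every $\Theta$ there is a template of type $(m,n)$ on a half-line $[q_0,\infty)$ with $f_j=\log M_j+O(1)$ for all $j$. Conversely, every such template arises in this way from some $\Theta$.}

In \cite{DFSU} one has $a=1/n$, $b=1/m$, $q_0=0$. Our version follows by an affine change of $q$ and by adding one linear function to all $f_j$. By the usual correspondence (see \cite[Section 3.1]{DFSU}),
\begin{equation}\label{dict}
\alpha(\Theta)=\liminf_{q\to\infty}Y_1/X_1,\qquad\beta(\Theta)=\limsup_{q\to\infty}Y_1/X_1.
\end{equation}
Moreover, {\it $\Theta$ is nondegenerate if and only if $Y_d\to\infty$.} Indeed, if $\Theta$ is degenerate, some non-zero integer linear form vanishes on the subspace ${\bf y}=\Theta{\bf x}$. Then any $d$ independent integer vectors include one with $|\Theta{\bf x}-{\bf y}|$ bounded away from $0$. On the other hand, by Dirichlet's theorem the integer vectors with $|\Theta{\bf x}-{\bf y}|<\varepsilon$ span a rational subspace that contains ${\bf y}=\Theta{\bf x}$. For nondegenerate $\Theta$ this span is $\mathbb R^d$.

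The next lemma uses a convex hull device similar to one in \cite{DFSU}.

{\bf Lemma 1.}\,\,{\it {\rm(i)} Every system is at bounded distance from a template of the same type.

{\rm(ii)} Let $f$ be a template of type $(p,r)$ on a half-line, with $p<m$ and $r\le n$. Then there is a template of type $(m,n)$ with $Y_d\to\infty$ whose first component is $\min(f_1,\mu(m,n)q/d)$.}

Proof. (i) Let $N=p+r$. Let $\tilde f_1\le\dots\le\tilde f_N$ be the successive slopes of the lower convex hull of the points $(j,F_j+j(N-j))$, $0\le j\le N$. Then $\tilde f-f$ is bounded. If $\tilde f_j<\tilde f_{j+1}$, then $j$ is a vertex, so $\tilde F_j=F_j+j(N-j)$ and $f_{j+1}-f_j>2$. This gives {\bf(c)}. It also shows that locally the hull depends only on piecewise linear $F_j$. On each piece, $\tilde f_j$ is an average of consecutive $f_i$ plus a constant, which gives {\bf(a)}. Property {\bf(b)} is clear.

(ii) Apply the same construction to the points $(j,F_j)$, $0\le j\le N$, and $(d,\mu(m,n)q)$. On the last edge, the derivative of $\tilde f_j$ is an average of some $f_i'$, of $n-r$ copies of $a$ and of $m-p\ge1$ copies of $-b$. So it lies in $[-b,\,a-c/d]$. $\Box$

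\vskip 0.3cm
{\bf 4. Propagation of inequalities.}\,\,\,
In this section $b>0$, all assertions concern large $q$, and $f$ is a template of type $(m,n)$ with
\begin{equation}\label{standing}
F_d=\mu(m,n)q,\qquad f_1\ge0,\qquad Y_d\to\infty.
\end{equation}
Every nondegenerate $\Theta$ with $\beta(\Theta)<a/b$ gives such a template, after adding a constant to all $f_j$.

For $1\le p\le m$ and $1\le r\le n$ we always write $k=p+r-1$, and we put
$$
D_{p,r}=F_k-\mu(p,r-1)q,\qquad U_{p,r}=\mu(p-1,r)q-F_k.
$$
Then
\begin{equation}\label{rel}
D_{p,r}+U_{p,r}=cq,\qquad D_{p,r+1}=D_{p,r}-Y_{k+1},\qquad U_{p+1,r}=U_{p,r}-X_{k+1}.
\end{equation}
Where $f_k<f_{k+1}$, the function $D_{p,r}$ is convex with slopes in $c\mathbb Z$. We say that a function {\it rises} at $q$ if at least one of its one-sided derivatives at $q$ is positive.

{\bf Lemma 2.}\,\,{\it Let $i\ge0$.

{\rm(i)} If $U_{p,r}\ge\delta X_k$ with $\delta>0$, then $U_{p,r}\ge\delta X_{k+i+1}$ wherever $D_{p,r+i}$ rises.

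{\rm(ii)} If $D_{p,r}\le\delta Y_k$ and $D_{p,r}\to\infty$, then $D_{p,r}\le\delta Y_{k+i+1}$ wherever $U_{p+i,r}$ rises.}

Proof. (i) Let $D_{p,r+i}$ rise at $q$, and let $t\ge q$ be the first point with $f_{k+i}=f_{k+i+1}$. On $(q,t)$ the slope of $D_{p,r+i}$ is at least $c$, so by (\ref{rel}) $U_{p,r}$ does not increase there. Since $U_{p,r}\to\infty$, the point $t$ is finite, and it suffices to prove the claim at $t$. There $X_{k+i+1}=X_{k+i}$. For $i=0$ we are done. For $i>0$ the function $D_{p,r+i-1}=D_{p,r+i}+Y_{k+i}$ rises at $t$, and we use induction.

(ii) Let $U_{p+i,r}$ rise at $q$, and let $t\le q$ be the last point with $f_{k+i}=f_{k+i+1}$. On $(t,q)$ the slope of $D_{p+i,r}$ is at most $0$, so $D_{p,r}$ does not increase. Since $D_{p,r}\to\infty$, the point $t$ exists and is large. It suffices to prove the claim at $t$, where we conclude by induction as in (i). $\Box$

Given positive $E,B,\lambda$, define
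\begin{equation}\label{gamma}
\gamma_0=E/B,\quad\gamma_{i+1}=\lambda(\gamma_i-1),\qquad\text{so that}\qquad
\gamma_i=\lambda^i\bigl(E/B-S_i(1/\lambda)\bigr).
\end{equation}
Call $s\ge1$ {\it admissible} if $\gamma_1\le\gamma_0$ and $\gamma_s\ge0$. In that case the sequence $\gamma_i$ is non-increasing and $\gamma_{s-1}\ge1$.

{\bf Lemma 3.}\,\,{\it Let $s$ be admissible. If $y_1+\dots+y_i+\gamma_iy_{i+1}\ge Eq$ for $0\le i<s$, then
$$y_1+\dots+y_{s-1}+\gamma_sy_s\ge\lambda(E-B)q.$$
The same is true with all these inequalities reversed.}

Proof. The values $y_i=B\lambda^{1-i}q$ give equality throughout. Subtracting them, we may assume $q=0$. Then the sums $\sigma_i=y_1+\dots+y_i$ satisfy $\gamma_i\sigma_{i+1}\ge(\gamma_i-1)\sigma_i$, so they are non-negative. Since $0\le\gamma_s\le\gamma_{s-1}$, the claim is a convex combination of $\sigma_{s-1}\ge0$ and the last hypothesis. For the reversed statement change all signs. $\Box$

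{\bf Lemma 4.}\,\,{\it Write $D=D_{p,r}$, $U=U_{p,r}$. Let $s$ be admissible, and let $0<\delta\le1$ satisfy
\begin{equation}\label{link}
(1/\delta-1)(c-E)=\lambda(E-B).
\end{equation}

{\rm(i)} Suppose that $U\ge\delta X_k$, and that $D\ge Eq$ and $Y_{k+1}\ge Bq$ wherever $U$ rises. If $r+s\le n$ and $D_{p,r+s}\to\infty$, then $D_{p,r+s}\le\gamma_sY_{k+s}$.

{\rm(ii)} Suppose that $D\le\delta Y_k$, $D\to\infty$, and that $U\le Eq$ and $X_{k+1}\le Bq$ wherever $D$ rises. If $p+s\le m$, then $U_{p+s,r}\ge\gamma_sX_{k+s}$.}

Proof. We use induction on $s$.

(i) The function $D_{p,r+s}-\gamma_sY_{k+s}$ does not increase on intervals where $D_{p,r+s-1}$ does not increase. So we may move $q$ to the left until $D_{p,r+s-1}$ rises. The new point is still large, because $D_{p,r+s-1}\to\infty$. There $X_{k+s}\le U/\delta$ by Lemma 2(i), and (\ref{rel}) gives
$$
D_{p,r+s}-\gamma_sY_{k+s}\le(1/\delta-1)U-\sum_{i=1}^{s-1}Y_{k+i}-\gamma_sY_{k+s}.
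$$
The right side does not increase on intervals where $U$ does not increase. So, to show that it is non-positive, we may move left again until $U$ rises. The point remains large because $U\to\infty$.

At this point all $U_{p,r+i}$ rise. The induction hypothesis and Lemma 2(ii) give $D_{p,r+i}\le\gamma_iY_{k+i+1}$ for $1\le i<s$. Together with $D\ge Eq$ and $Y_{k+1}\ge Bq$, this gives the hypotheses of Lemma 3 for $y_i=Y_{k+i}$. Since $U\le(c-E)q$, Lemma 3 and (\ref{link}) finish the proof.

(ii) We have $U_{p+s-1,r}\to\infty$. For $s>1$ this follows by induction, and for $s=1$ from $U\ge cq-Y_k=X_k$. So we may move $q$ to the right until $U_{p+s-1,r}$ rises. There $Y_{k+s}\ge D/\delta$ by Lemma 2(ii), and
$$
U_{p+s,r}-\gamma_sX_{k+s}\ge(1/\delta-1)D-\sum_{i=1}^{s-1}X_{k+i}-\gamma_sX_{k+s}.
$$
Move right again until $D$ rises; the right side does not increase on the way. By induction and Lemma 2(i) we now have $U_{p+i,r}\ge\gamma_iX_{k+i+1}$ for $1\le i<s$. Apply the reversed Lemma 3 to $y_i=X_{k+i}$ and use $D\ge(c-E)q$. $\Box$

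The propagation has to stop at the side $p=m$ of the rectangle.

{\bf Lemma 5.}\,\,{\it Let $p=m$.

{\rm(i)} If $U_{m,r}\ge\delta X_k$ with $\delta>0$, then $\delta\le1$, with strict inequality for $r<n$, and
$$\delta\Bigl(b+\frac{\mu(m,n)}{n-r+1}\Bigr)\le\mu(m-1,r).$$

{\rm(ii)} If $D_{m,r}\le\delta Y_k$, then $\delta\ge1$.

{\rm(iii)} Let $r<n$ and $0\le\gamma_1\le\gamma_0$. Assume (\ref{link}) with $0<\delta\le1$, and the hypotheses in the first sentence of Lemma 4(i). Then $B\,S_{n-r+1}(1/\lambda)\le E$.}

Proof. By (\ref{standing}), $D_{m,r}=Y_{k+1}+\dots+Y_d$.

(i) Take a large point where $D_{m,n}=Y_d$ rises. By Lemma 2(i),
$$\delta X_d\le U_{m,r}=X_d-\sum_{k<j<d}Y_j.$$
This proves the first assertion. Also
$$(n-r+1)\,U_{m,r}/\delta\ge\sum_{j>k}X_j=(n-r)cq+U_{m,r}.$$
The second assertion follows, because $0<U_{m,r}\le\mu(m-1,r)q$.

(ii) If $\delta<1$, then $U_{m,r}\ge X_k\to\infty$, so $U_{m,r}$ rises at arbitrarily large points. There Lemma 2(ii) contradicts $D_{m,r}\ge Y_{k+1}$.

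(iii) The claim says that $\gamma_{n-r}\ge1$. If it fails, the least $s$ with $\gamma_s<1$ is admissible, and Lemma 4(i) contradicts (ii). $\Box$

\vskip 0.3cm
{\bf 5. Pumps.}\,\,\,
We turn to constructions. Let $a/b=\beta$. A {\it pump} is a system of type $(p,r)$ on a compact interval, with $f_1\ge0$ and $\mu=\mu(p,r)\ne0$, such that all components vanish at one endpoint and all but one vanish at the other. The value of the remaining component is the {\it height}. It equals $|\mu|$ times the length of the interval.

The {\it mesh} is the supremum of the lengths of intervals on which $f_1>0$. The {\it efficiency} is the height divided by the mesh. By translation and dilation, a pump can be placed on any interval without changing its efficiency.

{\bf Lemma 6.}\,\,{\it Suppose that there is a pump of type $(p,r)$ with efficiency at least $H$. If $\mu>0$, put $\nu=\mu/b$ and $\tau_s=(p+s,r)$. If $\mu<0$, put $\nu=-\mu/a$ and $\tau_s=(p,r+s)$.

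{\rm(i)} If $\nu\notin\mathbb Z$ and $s=\lceil\nu\rceil$, there is a pump of type $\tau_s$ with efficiency at least $H\max(\nu,1)/(2\{\nu\})$. If $\nu<1$, its efficiency is at least $H/\nu$.

{\rm(ii)} Let $s\ge1$ and $\lambda>1$ satisfy $\nu=\sum_{i=1}^s\lambda^{\pm i}$, where the sign is that of $\mu$. Then there is a system of type $\tau_s$ on $[1,\infty)$ with $Y_{p+r+s}\to\infty$ and
$$
\limsup\frac{Y_1}{X_1}=\beta,\qquad\liminf\frac{Y_1}{X_1}\ge\frac{\beta}{1+|\mu|(\lambda-1)/H}.
$$}

Proof. Let $\mu>0$. Place copies of the pump on consecutive intervals $[t_i,t_{i+1}]$ of lengths $l_i$. Continue the top component of each copy with slope $-b$ until it lands on the axis, which happens at $t_{i+1}+\nu l_i$. Suppose that all landings occur at points $t_i$, exactly one at each. Then the pieces join continuously and form a system. To check {\bf(c)} at a junction, note that the components above a non-empty gap are linear there, except possibly for the top of the pump, which is concave. Clearly $f_1(t_i)=0$.

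(i) The substitution $q\mapsto-q$ interchanges $a$ with $b$ and $p$ with $r$, so we may assume $\mu>0$. Let $\kappa=\{\nu\}$, and define $\omega\in(0,1)$ by $\omega+\dots+\omega^s=\nu$. Put $t_0=0$ and
$$
l_i=\omega^i\quad(i\ge0),\qquad \nu l_i=l_{i+1}+\dots+l_{i+s-1}\quad(i<0).
$$
For $s=1$ the negative indices are omitted. Since $\nu>s-1$, all $l_i\le1$ and $\sum l_i<\infty$.

The $i$-th segment lands at $t_{i+s}$ if $i<0$, and at $t_{i+s+1}$ if $i\ge0$. Add one more segment of slope $-b$, starting above $\sigma=\inf t_i$ and landing at $t_s$. We obtain a pump of type $\tau_s$ on $[\sigma,\sup t_i]$, with mesh at most $b\nu/H$ and height $b(t_s+|\sigma|)$.

Here $t_s=\nu/\omega$. Summing the recurrence over $i<0$ gives
$$\kappa|\sigma|=t_1+\dots+t_{s-1}\ge(s-1)t_s/2.$$
So the efficiency is at least $H(\nu+\kappa)/(2\kappa\omega)$. For $\nu<1$ we have $\omega=\kappa=\nu$. Both bounds follow.

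(ii) Take $t_i=\lambda^i$. If $\mu>0$, the $i$-th segment lands at $t_{i+s+1}$. If $\mu<0$, continue the top of the $i$-th copy backward with slope $a$ instead. It meets the axis at $t_{i-s}$, and the reversed gluing applies.

In both cases every point of the graph above $q$ is joined to the axis at a point $\ge q\lambda^{-s-1}$ by an earlier arc with slopes at most $a$. Hence $Y_{p+r+s}\to\infty$. At the zeros of $f_1$ we have $Y_1/X_1=\beta$. Between consecutive zeros $t<t'$ we have $\beta t/t'\le Y_1/X_1\le\beta$, and $t'-t\le t|\mu|(\lambda-1)/H$. $\Box$

\vskip 0.3cm
{\bf 6. The lattice path.}\,\,\,
In Sections 6 and 7, $\beta>m/n$, $\beta\notin{\cal F}$, and all implied constants are absolute. We put
$$
(a,b,\epsilon)=(1,L,1)\ \text{ if }\beta<1,\qquad(a,b,\epsilon)=(L,1,-1)\ \text{ if }\beta>1.
$$
For $0\le i\le\ell$ let $\pi_i=(i+1,\lfloor iL\rfloor+1)$ if $\beta<1$, and $\pi_i=(\lfloor iL\rfloor+1,i+1)$ if $\beta>1$. Then
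$$\mu(\pi_i)=-\epsilon\nu_i,\qquad\nu_i=L-1+\{iL\}.$$
One passes from $\pi_{i-1}$ to $\pi_i$ in two moves. The {\it long move} adds $\lceil\nu_{i-1}\rceil$ to one coordinate and leads to a point with $\mu=\epsilon(1-\{iL\})$. The {\it short move} adds $1$ to the other coordinate. Note that $\{\nu_{i-1}\}=\{iL\}\ne0$.

Let $f$ satisfy (\ref{standing}). Let $(p,r)$ be a point with $-b<\mu<a$, where $\mu=\mu(p,r)\ne0$. We say that {\it the bounds $(h,z)$ hold at $(p,r)$}, where $h\ge0$ and $0\le z<a$, if the following is true for large $q$.

{\bf(B1)} $X_{k+1}\le(b+h)q$ wherever $D_{p,r}$ rises, and $Y_{k+1}\ge(a-z)q$ wherever $U_{p,r}$ rises.

{\bf(B2)} $U_{p,r}\ge\frac{b+\mu}{b+h}X_k$ if $\mu<0$, and $D_{p,r}\le\frac{a-\mu}{a-z}Y_k$ if $\mu>0$.

These conditions persist when $h$ and $z$ are increased. Since $F_k\ge0$, we always have $D_{p,r}\ge(a-\mu)q$ and $U_{p,r}\le(b+\mu)q$. So Lemma 4 applies, with $\delta$ the coefficient in {\bf(B2)} and with
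\begin{equation}\label{data}
\begin{array}{llll}
E=a-\mu,&B=a-z,&\lambda=\frac{h-\mu}{z-\mu}&\text{if }\mu<0\text{ and }h\le a;\\[4pt]
E=b+\mu,&B=b+h,&\lambda=\frac{\mu-z}{\mu-h}&\text{if }\mu>\max(h,z).
\end{array}
\end{equation}
In both lines (\ref{link}) holds and $0<\gamma_1\le\gamma_0$.

Take $\nu\notin\mathbb Z$, $s=\lceil\nu\rceil$ and $\tau_s$ as in Lemma 6, with $\tau_s$ in the rectangle, and suppose that $\gamma_s>0$. Then Lemma 4 gives {\bf(B2)} at $\tau_s$, and Lemma 2 gives {\bf(B1)}, with one parameter changed:
\begin{equation}\label{update}
a-z_{\rm new}=\frac{a\{\nu\}}{\gamma_s}\ \text{ if }\mu<0,\qquad
b+h_{\rm new}=\frac{b\{\nu\}}{\gamma_s}\ \text{ if }\mu>0.
\end{equation}
For the changed parameter we apply Lemma 2 at $\tau_s$ with $i=0$. For the unchanged one we apply it at $(p,r)$ with $i=s$.

{\bf Lemma 7.}\,\,{\it There is an absolute constant $C$ with the following property. Suppose that the bounds $(bw,aw)$ hold at $\pi_{i-1}$, and that $\bar w=L^2w/\varphi(iL)\le1/C$. Then the bounds $(bw',aw')$ hold at $\pi_i$ for some $w'\le\bar w\,e^{C(\bar w+1/L)}$.}

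Proof. Put $\nu=\nu_{i-1}$, $\kappa=\{\nu\}$, $s=\lceil\nu\rceil$. Then $\kappa\le\nu\le L$ and $w=2\kappa(1-\kappa)\bar w/L^2$. So for small $\bar w$ the conditions in (\ref{data}) hold for the long move, and
\begin{equation}\label{long}
E=\nu+1,\qquad B=1-\epsilon w,\qquad\lambda=\frac{\nu+\epsilon Lw}{\nu+\epsilon w}.
\end{equation}
We have $|\lambda-1|\le(Lw/\nu)e^{O(\bar w)}$ and $s|\log\lambda|\ll\bar w$. The numbers $\eta_j=\gamma_j-(\nu+1-j)$ satisfy
$$\eta_0=\epsilon w(\nu+1)/B,\qquad\eta_{j+1}=\lambda\eta_j+(\lambda-1)(\nu-j).$$
Since $\sum_{0\le j<s}(\nu-j)\le\nu+\nu^2/2$, we get
$$
|\gamma_s-\kappa|=|\eta_s|\le w\Bigl(\frac{L^2}2+2L+1\Bigr)e^{O(\bar w)}=\kappa(1-\kappa)\,\bar w\,e^{O(\bar w+1/L)}.
$$
Thus $\gamma_s>0$, and by (\ref{update}) we may take the new parameter to be
$$y=|\eta_s|/\gamma_s\le(1-\kappa)\,\bar w\,e^{O(\bar w+1/L)}.$$

The short move starts at $\mu=\epsilon(1-\kappa)$, and the conditions in (\ref{data}) hold again. By (\ref{update}), it replaces the parameter $Lw$ by $Lw''$, where
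$$
1+\epsilon w''=\frac{(1+\epsilon w)(1-\kappa)}{1-\kappa-\epsilon y}.
$$
Hence $w''=\bigl(w+y/(1-\kappa)\bigr)e^{O(\bar w)}$. Take $w'=\max(y,w'')$. $\Box$

The factor $|\xi|$ in (\ref{main}) comes from the end of the path. Put
$$\zeta=|\xi|,\qquad\theta=(1+\zeta)/L.$$
The function
$${\cal T}(y)=-\frac{\log(1-y)}{y}=\int_0^1\frac{dt}{1-ty}\qquad(y<1)$$
is increasing. It satisfies ${\cal T}(\xi)=T$ and ${\cal T}'(y)/{\cal T}(y)\gg1/(1+|y|)$. From these formulas,
\begin{equation}\label{xi}
|1-1/T|\le\zeta,\qquad\min(1,\zeta)\asymp\min(1,|T-1|),\qquad e^{T\zeta}=1+\zeta\ \text{ if }T<1.
\end{equation}

{\bf Lemma 8.}\,\,{\it Let $V=Le^{O(\theta)}$, and let $N$ be a positive integer with $N/V=Te^{O(\zeta/L)}$. If $\theta$ is small enough, then the real root $u$ of $\sum_{i=1}^Ne^{-ui/L}=V$ is $\xi e^{O(\theta)}$. The hypotheses hold if $N=TL+\sigma$ and $V=L+\sigma+O(\zeta)$, with $|\sigma|\le1$.}

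Proof. The root is unique by monotonicity. For $y=V(e^{u/L}-1)\ne0$ the equation becomes
$${\cal T}(y)=(N/V)\,{\cal T}(-y/V).$$
For $|y|\le2\zeta$ the right side is $Te^{O(\zeta/L)}$. Let $y<1$ run through the numbers $\xi e^t$ with $|t|\le C_1\theta$. Then $\log{\cal T}(y)$ covers a neighbourhood of $\log T$ of radius $\gg C_1\zeta/L$. So for a large constant $C_1$ there is a solution in this range, and $u=L\log(1+y/V)=ye^{O(\theta)}$. The last assertion follows from the first inequality in (\ref{xi}). $\Box$

\vskip 0.3cm
{\bf 7. Proof of Theorem 1.}\,\,\,
Let $\beta=p/r\in{\cal F}$ and $a/b=\beta$. The zero functions form a template of type $(p,r)$. We apply Theorem D, after Lemma 1(ii) if $p<m$. This proves the first assertion.

Now let $\beta\notin{\cal F}$, and denote the main term of (\ref{main}) by $\Pi$. Put
$$\nu=\nu_\ell,\qquad s=\nu+(T-1)L=TL-1+\{\ell L\}.$$
Then $s$ is a non-negative integer. Taking $s$ steps from $\pi_\ell$ in the direction of the long moves, we reach $(m,n)$ in cases (I) and (II), and $(m-1,\ell+1)$ in case (III).

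{\it The upper bound.} A single linear function of slope $\epsilon$ is a pump of efficiency $1$. By Lemma 6(i) it gives a pump of type $\pi_0$ with efficiency at least $L$. Applying Lemma 6(i) to each long and short move, we get a pump of type $\pi_\ell$ with efficiency at least
$$
H=L\prod_{i=1}^\ell\frac{L\max(L-1,1)}{\varphi(iL)}\ \ge\ \frac{\zeta}{\Pi}\,e^{-2\ell/L}.
$$

Suppose that $s\ge1$. Define $\lambda>1$ by $\sum_{i=1}^s\lambda^{-\epsilon i}=\nu$, and put
$$x=\nu(\lambda-1)=|\lambda^{-\epsilon s}-1|.$$
Lemma 6(ii), Lemma 1 and Theorem D give $\Delta_{m,n}(\beta)\le x/H$. In case (I) we have $x<1$, which proves the bound in Remark 2. It remains to show that $x\le\zeta e^{O(\theta)}$.

For small $\theta$ this follows from Lemma 8 with $N=s$, $V=\nu$. So let $\theta\gg1$. If $T\ge1/2$, then $\zeta$ and $L$ are bounded, and $x\ll\min(1,|s-\nu|)\ll\zeta$. If $T<1/2$, then $\zeta\ge1$ and $L\ll1+\zeta=e^{T\zeta}$, so $\log L\ll T\zeta$. Since $\lambda^s\le L$ and $s\ge TL/2$, we get $\log\lambda\ll\theta$. Hence $x\le L\lambda\le\zeta e^{O(\theta)}$.

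Suppose that $s=0$. Then $\beta>1$ and $TL\le1$. Before the last application of Lemma 6(i) we had a pump with $\mu=-TL$ and efficiency at least $TH$. Apply Lemma 6(ii) to it, with one step and $\lambda=1/T$. This gives
$$\Delta_{m,n}(\beta)\le L(1/T-1)/H\le L\zeta/H.$$
Here $L\le1/T\le1+\zeta=e^{T\zeta}\le e^\theta$, which is enough.

{\it The lower bound.} The quantities $\ell,L,T,\xi,\Pi$ are continuous from the right in $\beta\notin{\cal F}$. So it suffices to consider a template that satisfies (\ref{standing}) and $Y_1/X_1\ge\beta/g$ for large $q$, and to prove that
$$g-1>\Pi\,e^{-C\ell/L-(A+2C)\theta}.$$
Here $C$ comes from Lemma 7 and $A$ is a large absolute constant. Suppose that this fails. Below, $o(1)$ denotes quantities that tend to $0$ uniformly as $A\to\infty$.

We have $D_{1,1}=X_1$ and $U_{1,1}=Y_1$. So by Lemma 2 the bounds $(bw,aw)$ hold at $\pi_0$ with $w=g-1$. Apply Lemma 7 for $i=1,\dots,\ell$. Since $L^2/\varphi\ge2$, induction shows that at the $i$-th application
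$$\bar w\le2^{i-\ell}(\zeta/L)e^{-A\theta}\le1/A.$$
In particular these values of $\bar w$ have sum at most $2\theta$. Therefore the bounds $(bw,aw)$ hold at $\pi_\ell$ with
$$w=x/L,\qquad\text{where now}\quad x=\zeta e^{-A\theta}.$$
Note that $x\le L/A$. For bounded $L$, (\ref{xi}) gives
\begin{equation}\label{small}
x=o(1)\min(1,|s-\nu|).
\end{equation}
Let $E,B,\lambda$ be given by (\ref{long}).

In case (I) we have $x<1$, and Lemma 5(i),(iii) gives
\begin{equation}\label{endI}
x\ge\frac{s-\nu}{s+1},\qquad B\,S_{s+1}(1/\lambda)\le\nu+1.
\end{equation}

In cases (II) and (III) we have $x/\nu=o(1)$. For $L\ge2$ this follows from $x\le L/A$, and for $L<2$ from (\ref{small}). So the second line of (\ref{data}) applies. We claim that
\begin{equation}\label{endII}
B\,S_{s+1}(1/\lambda)\ge\nu+1-R,\qquad R=B\lambda^{-s-1}\,\frac{\nu-s}{1+L/3}.
\end{equation}
If $\gamma_s\le1$, this is clear from (\ref{gamma}). Suppose that $\gamma_s>1$. In case (II) this is impossible: for $s\ge1$ Lemma 4(ii) contradicts Lemma 5(i), and for $s=0$ condition {\bf(B2)} contradicts Lemma 5(ii). In case (III) put $r=\ell+1$. Then
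$$\mu(m,n)\ge L\max(1,n-r-1)\ge L(n-r+1)/3.$$
So Lemma 4(ii) and Lemma 5(i) give $\gamma_{s+1}\le(\nu-s)/(1+L/3)$, which is (\ref{endII}).

We now reach a contradiction in each of three ranges. We first fix a small constant $\theta_0$, then a large constant $L_0$, and then $A$.

{\bf 1)} Let $\theta\le\theta_0$. There is $u=xe^{O(\theta)}$ such that $B^{-\epsilon}$ and $\lambda^{\epsilon}$ are at most $e^{u/L}$. For large $A$ we have $u\le\zeta$. In case (I), (\ref{endI}) gives $\sum_{i=1}^{s+1}e^{-ui/L}\le\nu+1$. In the other cases (\ref{endII}) gives $\sum_{i=1}^{s+1}e^{ui/L}\ge\nu+1-R$, where by (\ref{xi})
$$R\ll e^{T\zeta}(1-T)=(1+\zeta)(1-T)\le\zeta.$$
In all cases Lemma 8 yields $u\ge\zeta e^{O(\theta)}$. This is false for large $A$.

{\bf 2)} Let $\theta>\theta_0$ and $L>L_0$. Then $\zeta\gg L$. So $\beta>1$, and
$$s\le TL=L\log(1+\zeta)/\zeta\ll\log L.$$
Since $\log B$ and $\log\lambda$ are $o(1)$, we have $B\lambda^{-s-1}\le\sqrt L$. Then (\ref{endII}) gives $L\le(s+4)\sqrt L$, which is false for large $L_0$.

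{\bf 3)} Let $L\le L_0$. In case (I), (\ref{small}) contradicts the first inequality in (\ref{endI}). In the other cases $B\,S_{s+1}(1/\lambda)=s+1+O(x)$, because $\nu>1$ when $s\ge1$. Also $R\le(3/4+o(1))(\nu-s)$. So (\ref{endII}) gives $x\gg\nu-s$, contrary to (\ref{small}). $\Box$

\vskip 0.3cm
{\bf 8. Stacks.}\,\,\,
Theorem 2(ii) needs a construction with no loss. In this section $a=1$, $b=0$, and $\beta>\alpha>m-1$, $g=\beta/\alpha$.

Think of $q$ as time. Consider $d$ particles on a vertical line, of which $m$ are at rest and $n$ move up with speed $1$. We allow two operations.

{\bf(O1)} A moving particle stops, and at the same moment a resting particle which is not higher starts.

{\bf(O2)} One moving and $m-1$ resting particles at the same height move together with speed $1/m$ for some time.

If the operations are locally finite, the ordered heights form a template of type $(m,n)$. Indeed, speed crosses a non-empty gap only downward and only in whole units. The {\it delay} of a moving particle is $q$ minus its height.

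A {\it stack} consists of resting particles at heights $0<x_1\le\dots\le x_N$, together with one moving particle of delay $y$ which is just passing $x_1$. Its {\it charge} is $Q=\sum x_i-y$.

Let ${\bf x}'$ be an ordered vector with $x_i'\ge x_{i+1}$ for $i<N$ and $x_N'\ge x_N$. A {\it step} from ${\bf x}$ to ${\bf x}'$ is made as follows. The moving particle goes up to $x_N'$ and stops, and the particle at $x_N$ starts. That one stops at $x'_{N-1}$, and the particle at $x_{N-1}$ starts, and so on. Finally the particle from $x_1$ passes $x_1'$. The charge is preserved. If all other particles are higher, then during the step $Y_1/X_1$ increases from $y/x_1$ to $y'/x_1$ and then decreases to $y'/x_1'$.

A stack is {\it tight} if $y=\alpha x_1$ and $x_{i+1}\le gx_i$ for all $i$. It is {\it flat} if $x_1=x_N$. A step between tight stacks is {\it good} if $x_1'\le gx_1$. During a good step,
\begin{equation}\label{band}
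\alpha\le Y_1/X_1\le\beta.
\end{equation}

{\bf Lemma 9.}\,\,{\it {\rm(i)} From a tight stack with $N=m$ and $0\le Q\le x_m$ there is a good step to a stack which is flat or has $x_1'=gx_1$.

{\rm(ii)} A tight stack with $N=m-1$ and $Q<0$ can be reached by a good step from a stack which is flat or has lowest height $x_1/g$. Consequently it can be reached from a flat stack by finitely many good steps.}

Proof. Put $Q({\bf x})=\sum x_i-\alpha x_1$.

(i) Consider ${\bf x}'=\min(g{\bf x},t)$, taken coordinatewise, for $x_m\le t\le gx_m$. Every requirement holds except possibly $Q({\bf x}')=Q$. At $t=gx_m$ we have $Q({\bf x}')=gQ\ge Q$. Let $t=x_m$. If $x_m\ge gx_1$, then $Q({\bf x}')\le gQ-(g-1)x_m\le Q$. Otherwise
$$Q({\bf x}')=(m-\alpha)x_m\le x_m+(m-1-\alpha)x_1\le Q.$$
By continuity some $t$ works.

(ii) Run through the vectors $\min({\bf x}/g,t)$ with $t$ decreasing from $x_N/g$ to $x_1/g$. Then run through $(t,\dots,t)$ with $t$ increasing from $x_1/g$ to $x_1$. Along this path $Q(\cdot)$ goes from $Q/g>Q$ to $(N-\alpha)x_1\le Q$, so it takes the value $Q$. The process terminates, because every tight stack of charge $Q$ has $x_1\ge|Q|/(\alpha-N)$. $\Box$

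\vskip 0.3cm
{\bf 9. Proof of Theorem 2.}\,\,\,
Put $E_0=\max(m,\alpha)$.

{\it The inequality.} By continuity it suffices to prove (\ref{exact}) for $m-1<\alpha<\alpha(\Theta)$ and $\beta>\beta(\Theta)$. Take $a=\beta$, $b=1$. Then (\ref{standing}) holds and $Y_1\ge\alpha X_1$. We may assume that
$$\delta=g^{1-m}\bigl(\alpha-S_{m-1}(g)\bigr)>0.$$

By Lemma 2(i), $X_2\le gq$ wherever $D_{1,1}$ rises. Apply Lemma 4(ii) at $(1,1)$, with coefficient $1/\alpha$ and with $E=\beta$, $B=g$, $\lambda=1/g$, $s=m-1$. It gives $U_{m,1}\ge\delta X_m$. By Lemma 5(i), $\delta<1$.

Wherever $U_{m,1}$ rises, Lemma 2(ii) gives $Y_{m+1}\ge\alpha X_1\ge\alpha q$, and hence
$$D_{m,1}\ge\max(mq,Y_{m+1})\ge E_0q.$$
Put $W=(1/\delta-1)(1+\beta-E_0)$. Inequality (\ref{exact}) says that $W\ge E_0-\alpha\rho^{n-1}$, so we may assume $W<E_0$. Take $0<B<\alpha$, and let $\rho_B>0$ solve $BS_n(\rho_B)=E_0$. Lemma 5(iii), with $r=1$, $E=E_0$ and $\lambda=W/(E_0-B)$, gives $1/\lambda\le\rho_B$. Hence
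$$W\ge(E_0-B)/\rho_B=E_0-B\rho_B^{\,n-1}.$$
Letting $B\to\alpha$ proves (i).

{\it The first part of a cycle.} Assume equality in (\ref{exact}) and condition (\ref{crit}). We use the language of Section 8. Put
$$
K=1+\beta-E_0,\qquad h=1+\beta-\alpha\rho^{n-1},\qquad{\bf G}=h\,(g^{1-m},\dots,g^{-1}).
$$
The equality says that ${\bf G}$ is a tight stack of $m-1$ resting particles with charge $-K$.

We claim that there is an ordered vector ${\bf v}=(1,{\bf z})\in\mathbb R^m$, with sum $E_0$ and consecutive ratios at most $g$, that has the following property. Resting particles at ${\bf z}$, together with a particle that starts from height $1$ at time $1+\beta$, can be brought to ${\bf G}$ while (\ref{band}) holds.

First let $\alpha\le1+(m-1)g$. Take ${\bf z}=(t,\dots,t)$ with $t=(E_0-1)/(m-1)\in[1,g]$. When the moving particle reaches $t$, use {\bf(O2)} until $Y_1/X_1=\alpha$. This gives the flat tight stack of charge $-K$, and Lemma 9(ii) applies.

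Now let $\alpha>1+(m-1)g$, so that $E_0=\alpha$ and $h=1+\beta$. Since $\alpha\le S_m(g)$, we have $G_1=K/(\alpha-S_{m-1}(g))\ge g$. So (\ref{crit}) provides $j\ge0$ with
$$(\alpha-1)/S_{m-1}(g)\le G_1g^{-j}\le g.$$
The chains of $j$ good steps that end at ${\bf G}$ form a convex set. We exhibit two of them, and denote the initial stack by ${\bf z}$.

Lemma 9(ii), with trivial steps added if necessary, gives a chain with $z_1=G_1g^{-j}$ or $z_1=K/(\alpha-m+1)$. In both cases $z_1\le g$.

For the second chain, let $N=m-1$ and take the predecessor of ${\bf x}$ to be $(x_0,x_1,\dots,x_{N-1})$, where
$$(\alpha-1)x_0=K+x_1+\dots+x_{N-1}.$$
Comparing with $(\alpha-1)x_1=K+x_2+\dots+x_N$, we see that $x_1/g\le x_0\le x_1$. So these steps are good, and ${\bf z}\ge g^{-j}{\bf G}$ coordinatewise. Then $\alpha z_1=K+\sum z_i\ge K+\alpha-1=\beta$, that is, $z_1\ge g$.

By convexity some chain has $z_1=g$. Its initial stack has delay $\beta$ and $\sum z_i=\alpha-1$. This proves the claim.

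{\it The case $\alpha<m$.} Here ${\bf v}=(1,\dots,1)$. At time $1+\beta$ let the resting particles be at ${\bf v}$, and let the moving ones have delays $\alpha\rho^i$, $0\le i<n$. Stop the highest particle, which is at height $h$, and start one at height $1$. By the claim we reach the tight stack $({\bf G},h)$, whose charge is $h-K=(m-\alpha)/\rho$.

Apply Lemma 9(i) repeatedly. Since $(m-\alpha)x_1\le Q$, after finitely many steps we reach the flat stack at height $1/\rho$. Wait until time $(1+\beta)/\rho$. We now have the initial configuration dilated by $1/\rho$, and we repeat. The resulting template satisfies (\ref{band}), attains both bounds in every cycle, and has $Y_d\to\infty$.

{\it The case $\alpha\ge m$.} A cycle begins at time $(1+\beta)R$. The resting particles are at $R{\bf v}$. The delays $y_1\ge\dots\ge y_n\ge0$ have sum $\alpha R$, and $y_2/R$ is small. In the first cycle we take $y_2=\dots=y_n=0$.

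Stop the highest particle, at height $Rh-y_n$, and start one at height $R$. By the claim we reach the tight stack $(R{\bf G},Rh-y_n)$, of charge $Q=\alpha R-y_n>0$. As $\alpha\ge m$, no flat tight stack has positive charge. So Lemma 9(i) leads to tight stacks ${\bf x}$ with $x_1$ as large as we please.

Given $\varepsilon>0$, take $x_1>Q/\varepsilon$ and an integer $J\ge g^m/\varepsilon$. Make steps through the vectors
$$
\bigl(g(1+\varepsilon)\bigr)^j\Bigl(\bigl(1-\tfrac jJ\bigr){\bf x}+\tfrac jJ\,x_1{\bf v}\Bigr),\qquad0\le j\le J.
$$
These steps are allowed. Indeed, ${\bf x}$ and ${\bf v}$ have consecutive ratios at most $g$, and each coordinate of the convex combination changes by a factor at most $1+\varepsilon$ in one step. During these steps (\ref{band}) holds up to an error $O(\varepsilon)$, with a constant depending on $\beta$.

We arrive at a multiple $R'{\bf v}$. Wait until time $(1+\beta)R'$ and begin a new cycle. Let $\varepsilon\to0$ from cycle to cycle. Then $Y_1/X_1$ has lower limit $\alpha$ and upper limit $\beta$. Each cycle replaces the least delay by a new largest one, and the new delays tend to infinity. So $Y_d\to\infty$.

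In both cases Theorem D and (\ref{dict}) give the required matrix.

{\it The range of (\ref{crit}).} The first alternative holds if $\alpha\le m$. It also holds if $m=2$, since then $\alpha\le1+g$ by (\ref{exact}). The second alternative holds if $\alpha\le1+S_{m-1}(g)$, because the interval then contains $[1,g]$.

Suppose that $m\ge3$, $\alpha>m$ and $\alpha>1+S_{m-1}(g)$. Equality in (\ref{exact}) gives $g^{m-1}K>1+\beta>\alpha$. Also $K=1+\alpha(g-1)>g^{m-1}$ and $g^{m-2}<\alpha$. Hence
$$\sqrt\alpha<K<1+\alpha\bigl(\alpha^{1/(m-2)}-1\bigr).$$
If $m<\alpha\le m^2/(3\log m)^2$, then $m>200$, and the right side is at most $1+2.1\,\alpha\log m/m\le1+0.7\sqrt\alpha$. This is a contradiction. $\Box$

\begin{thebibliography}{99}
\bibitem{DFSU} T. Das, L. Fishman, D. Simmons, M. Urba\'nski, {\it A variational principle in the parametric geometry of numbers}, Adv. Math. 437 (2024); arXiv:1901.06602.
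\bibitem{J} V. Jarn\'{\i}k, {\it Contribution \`a la th\'eorie des approximations diophantiennes lin\'eaires et homog\`enes}, Czechoslovak Math. J. 4 (1954), 330--353.
\bibitem{L} M. Laurent, {\it Exponents of Diophantine approximation in dimension two}, Canad. J. Math. 61 (2009), 165--189.
\bibitem{La} M. Lavrov, {\it Bounded ratios of best approximations: sharp bounds and spectra of Diophantine exponents}, arXiv:2611.09206.
\bibitem{MM} A. Marnat, N.G. Moshchevitin, {\it An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation}, Mathematika 66 (2020), 818--854.
\bibitem{MMS} A. Marnat, N. Moshchevitin, J. Schleischitz, {\it Bad approximability, bounded ratios and Diophantine exponents}, arXiv:2505.15964.
\bibitem{M} N.G. Moshchevitin, {\it Diophantine exponents for systems of linear forms in two variables}, arXiv:1209.1697.
\bibitem{NPR} N.A.V. Nguyen, A. Po\"els, D. Roy, {\it A transference principle for simultaneous rational approximation}, arXiv:1908.11777.
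\bibitem{R} D. Roy, {\it On Schmidt and Summerer parametric geometry of numbers}, Ann. of Math. 182 (2015), 739--786.
\bibitem{S} J. Schleischitz, {\it Applications of Siegel's lemma to a system of linear forms and its minimal points}, Mosc. J. Comb. Number Theory 11 (2022), 125--148.
\bibitem{SS1} W.M. Schmidt, L. Summerer, {\it Diophantine approximation and parametric geometry of numbers}, Monatsh. Math. 169 (2013), 51--104.
\bibitem{SS2} W.M. Schmidt, L. Summerer, {\it Simultaneous approximation to three numbers}, Mosc. J. Comb. Number Theory 3 (2013), 84--107.
\end{thebibliography}

\end{document}
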